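\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Shielded paths above the percolation threshold:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bond percolation on $\ZZ^d$, a vertex is called shielded if it touches no open edge. Bock, Damron, Newman and Sidoravicius showed that for $d\geq 10$, infinite paths of shielded vertices still exist for some $p>p_c$, so that the complement of the infinite cluster percolates. We give a short proof that needs no computer and covers every $d\geq 10$ at once, with $p=4/(4d-1)$. We view shielded paths as an oriented bond model with independent layers, and control its second moment with the function $1/\|z\|_2^2$. The argument also gives their general criterion for shielded percolation, under a slightly weaker hypothesis, and their asymptotic formula for its threshold.
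\end{abstract}

\section{Introduction}

Let $\PP_p$ be the measure under which the nearest-neighbor edges of $\ZZ^d$, $d\geq2$, are independently open with probability $p$ and closed with probability $q=1-p$. Write $p_c=p_c(d)$ for the threshold at which an infinite open cluster appears. Delete all vertices that lie in an infinite open cluster, and let $p_{fin}=p_{fin}(d)$ be the supremum of those $p$ for which the rest of the lattice has an infinite connected component with positive probability. Nothing is deleted below $p_c$, so $p_{fin}\geq p_c$. Grimmett-Holroyd-Kozma \cite{GHK} proved that this inequality is strict for $d\geq19$. Their proof rests on mean-field behavior, and it extends to $d\geq 11$ by the work of Fitzner-van der Hofstad \cite{FH}.

Bock-Damron-Newman-Sidoravicius \cite{BDNS} found an approach that avoids the lace expansion. They call a vertex \emph{shielded} if its $2d$ edges are closed, and they consider
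\[
p_{shield}(d)=\sup\{p:\PP_p(\text{some infinite self-avoiding path has only shielded vertices})>0\}.
\]
Shielded vertices are never deleted, so $p_{shield}\leq p_{fin}$. The main theorem of \cite{BDNS} is that
\begin{equation}\label{eq:main}
p_c(d)<p_{shield}(d)\quad\text{for } d\geq10.
\end{equation}
It is proved there by Kesten's second moment method for oriented paths (see Cox-Durrett \cite{CD}), in three stages. A combinatorial argument bounds the number of edges that touch two given paths. An excursion decomposition evaluates the resulting exponential moment. Finally, two random walk collision probabilities are expanded in series and bounded term by term, and the inequalities obtained are checked by computer for $10\leq d\leq 18$.

Recently Jiang-Lang \cite{JL} proved that $p_{fin}>p_c$ for $d\geq9$. They show that the complement of the infinite cluster dominates site percolation of density $q^{2d}$, and they bound the bond and site thresholds through the spectral radii of $5\times5$ matrices, whose entries are estimated from some $500$ terms of Green function series. Their domination concerns the whole complement and does not produce shielded paths.

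Our aim is a proof of \eqref{eq:main} that can be checked by hand. We keep the second moment method but replace each of the three stages. First, we split the edges at a vertex into those entering it and those leaving it. This turns the problem into an oriented bond model with \emph{independent layers}, so that we compare two edges rather than two paths. Second, we bound the second moment by checking a one-step inequality, and the same lemma bounds $p_c$. Third, we obtain all the random walk information that we need from one fact: for $d\geq10$, the function $1/\|z\|_2^2$ is superharmonic for the difference of two oriented walks, away from the origin and its neighbors. No result of the papers above is used.

The general tools are not new. A product formula for second moments in models with independent layers appears in Yoshida \cite{Y}. Bounding second moments by a harmonic function is standard for linear particle systems \cite[Chapter~IX]{Lig}, and the use of negative powers of the norm as Lyapunov functions is classical in the study of transience (see Lamperti \cite{Lam}).

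\subsection{Main results}

Let $c_n$ count the self-avoiding paths with $n$ edges that start at $0$, and let $\lambda(d)=\lim_n c_n^{1/n}\leq 2d-1$. The first theorem and its proof are from \cite{BDNS}. We include them for the sake of Corollary~\ref{cor:asymp}; they are not needed for \eqref{eq:main}.

\begin{theorem}\label{thm:upper}
In every dimension, $p_{shield}(d)\leq 1-\lambda(d)^{-1/(2d-1)}$.
\end{theorem}

To state the lower bound, let $\e_1,\dots,\e_d$ be the coordinate vectors and put
\[
L=\{z\in\ZZ^d: z_1+\dots+z_d=0\},\qquad U=\{\e_k-\e_l:k\neq l\}.
\]
Let $(D_n)$ be the random walk on $L$ with steps $\e_i-\e_j$, where $(i,j)$ is uniform in $\{1,\dots,d\}^2$. As in \cite{BDNS}, let $p_2$ be the probability that this walk, started at a point of $U$, is in $U$ at some time $n\geq1$. By symmetry the choice of the point is irrelevant. Set
\[
\beta=\beta(d)=1+d^2(1-p_2).
\]

\begin{theorem}\label{thm:lower}
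Let $d\geq2$ and $0<p<1$.
\begin{enumerate}
\item If $dq^{2d-1}>1$ and
\begin{equation}\label{eq:shield}
\frac1q\left(\frac{d-1}{dq^{2d-1}-1}+2(d-1)p\right)<\beta,
\end{equation}
then $p_{shield}(d)\geq p$.
\item If $dp>1$ and
\begin{equation}\label{eq:bond}
\frac{(d-1)p}{dp-1}<\beta,
\end{equation}
then $p_c(d)\leq p$.
\end{enumerate}
\end{theorem}

\begin{remark}
Item 2 is Kesten's bound from \cite{CD} in different notation. Item 1 implies \cite[Theorem~1.2]{BDNS}. Indeed, write $M=(d-1)/(dq^{2d-1}-1)$. That theorem assumes $dq^{2d-1}>1$ and $p_2+(M-1)/d^2<q$, and the latter condition rearranges to $M+d^2p<\beta$. Our condition \eqref{eq:shield} rearranges to $M+(\beta+2d-2)p<\beta$, so it is enough to see that $\beta+2d-2\leq d^2$, that is, $d^2p_2\geq 2d-1$. This holds because from $\e_1-\e_2$, the $2d-1$ pairs with $i=2$ or $j=1$ lead into $U\cup\{0\}$, and from $0$ the walk a.s.\ reaches $U$.
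\end{remark}

We will show that $\beta>4d$ for $d\geq10$. This gives explicit versions of Corollaries 1.3 and 1.5 of \cite{BDNS}.

\begin{corollary}\label{cor:asymp}
For $d\geq10$,
\[
1-\left(\frac2d\right)^{\frac1{2d-1}}\leq p_{shield}(d)\leq 1-\left(\frac1{2d-1}\right)^{\frac1{2d-1}}.
\]
In particular, $p_{shield}(d)=(\log d+O(1))/(2d)$ as $d\to\infty$.
\end{corollary}

\begin{corollary}\label{cor:main}
For every $d\geq10$,
\[
p_c(d)<\frac4{4d-1}<p_{shield}(d)\leq p_{fin}(d).
\]
\end{corollary}

We do not recover the case $d=9$ of the result of \cite{JL} on $p_{fin}$, and we do not revisit the simulation-based evidence in \cite{BDNS} that \eqref{eq:main} holds for $d\geq7$.

\subsection{Outline of the paper}

Section~\ref{sec:theorems} contains the proofs of the two theorems, with both items of Theorem~\ref{thm:lower} derived from one lemma on layered models. In Section~\ref{sec:corollaries} we bound $\beta$ and deduce the corollaries.

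\section{Proofs of Theorems~\ref{thm:upper} and \ref{thm:lower}}\label{sec:theorems}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $p<p_{shield}$. With positive probability, the origin lies in an infinite component of the graph induced by the shielded vertices. For each $n$, this component contains a geodesic with $n$ edges starting at $0$. Nonconsecutive vertices of a geodesic are not adjacent, so exactly $2d+(2d-1)n$ edges touch it. By a union bound, $c_nq^{2d+(2d-1)n}$ stays bounded away from zero, and hence $\lambda(d)q^{2d-1}\geq1$.
\end{proof}

For Theorem~\ref{thm:lower}, orient the edges in the positive coordinate directions, so that an edge is a pair $(x,x+\e_i)$. The \emph{level} of a vertex is the sum of its coordinates, and the $k$-th \emph{layer} is the set of edges from level $k-1$ to level $k$. Since $x+\e_i=x'+\e_j$ means $x-x'=\e_j-\e_i$, we have the following fact, which is also used in \cite{BDNS}.
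\begin{itemize}
\item[$(*)$] Distinct vertices $x,x'$ on the same level have exactly one common neighbor on the next level if $x-x'\in U$, and none otherwise.
\end{itemize}

Let $0<s\leq1$ and $a,b\geq1$. For edges $e=(x,y)$ and $e'=(x',y')$ in the same layer, define
\[
K(e,e')=\begin{cases}
1/s&\text{if $e=e'$,}\\
a&\text{if they share exactly one endpoint,}\\
b&\text{if they share no endpoint, but $(x,y')$ or $(x',y)$ is an edge,}\\
1&\text{otherwise.}
\end{cases}
\]
A \emph{layered model} with parameters $(s,a,b)$ is a random set of ``good'' edges such that the layers are mutually independent, each edge is good with probability $s$, and
\[
\PP(e\text{ and }e'\text{ are good})=s^2K(e,e')\quad\text{for $e,e'$ in the same layer.}
\]

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:layers} below shows that a layered model has an infinite oriented path of good edges with positive probability, provided that
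\begin{equation}\label{eq:criterion}
ds>1\quad\text{and}\quad \frac{(d-1)a^2s}{ds-1}+2(d-1)(b-1)<\beta.
\end{equation}
The open edges form a layered model with parameters $(p,1,1)$, and this gives item 2.

For item 1, given $e=(x,y)$, let $F(e)$ be the set of the $2d-1$ edges that leave $x$ or enter $y$. Call $e$ good if every edge of $F(e)$ is closed. On an infinite oriented path of good edges, every vertex but the first has all its entering and leaving edges closed, so it is shielded.

The layers are independent because $F(e)$ lies in the layer of $e$. If $e$ and $e'=(x',y')$ are in the same layer and share exactly one endpoint, then $F(e)\cap F(e')$ consists of the $d$ edges of the layer at that endpoint. If they share none, it consists of those of $(x,y')$ and $(x',y)$ that are edges, and by $(*)$ at most one is. We therefore have a layered model with
\[
s=q^{2d-1},\qquad a=q^{-d},\qquad b=q^{-1}.
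\]
Since $a^2s=1/q$ and $b-1=p/q$, condition \eqref{eq:criterion} is the hypothesis of item 1.
\end{proof}

\begin{lemma}\label{lem:layers}
In a layered model satisfying \eqref{eq:criterion}, with positive probability there is an infinite oriented path of good edges starting at $0$.
\end{lemma}

\begin{proof}
Let $N_n$ count the oriented paths of $n$ good edges starting at $0$, so that $\EE N_n=(ds)^n$. Take two independent walks from $0$ with steps uniform in $\{\e_1,\dots,\e_d\}$, and let $e_k,e_k'$ be their $k$-th edges. Their difference is the walk $(D_n)$. By independence of the layers,
\[
\frac{\EE N_n^2}{(\EE N_n)^2}=\EE W_n,\qquad\text{where } W_n=\prod_{k=1}^nK(e_k,e_k').
\]
We will find $\epsilon>0$ and $f:L\to[\epsilon,\infty)$ such that, for all $x,x'$ on the same level and $z=x-x'$,
\begin{equation}\label{eq:onestep}
\sum_{i,j=1}^d K\big((x,x+\e_i),(x',x'+\e_j)\big)\,f(z+\e_i-\e_j)\leq d^2f(z).
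\end{equation}
Then $W_nf(D_n)$ is a supermartingale, so $\EE W_n\leq f(0)/\epsilon$. By the Cauchy-Schwarz inequality, $\PP(N_n>0)\geq\epsilon/f(0)$ for all $n$. These events decrease, and on their intersection the required infinite path exists.

Let $h(z)$ be the probability that $(D_n)$, started at $z$, is in $U$ at some time $n\geq0$. Then $h=1$ on $U\cup\{0\}$ and $h$ is harmonic off $U$, while
\begin{equation}\label{eq:p2}
\sum_{i,j=1}^dh(z+\e_i-\e_j)=d^2p_2\quad\text{for }z\in U.
\end{equation}
For $0<\epsilon<1$, set
\[
f(z)=\epsilon+(1-\epsilon)h(z)\ \text{ for }z\neq0,\qquad f(0)=m:=\frac{(d-1)as}{ds-1}\geq1.
\]
Note that $f=1$ on $U$. There are three cases in \eqref{eq:onestep}.
\begin{enumerate}
\item If $z\notin U\cup\{0\}$, then every weight $K$ is $1$ by $(*)$, and no step leads to $0$. Equality holds because $h$ is harmonic at $z$.
\item If $z=0$, the left side is $dm/s+d(d-1)a$, which equals $d^2m$ by the choice of $m$.
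\item If $z=\e_k-\e_l\in U$, the common neighbor in $(*)$ is $v=x+\e_l=x'+\e_k$. The term in which both edges end at $v$ equals $am$. In each of the $2(d-1)$ terms in which just one edge ends at $v$, the new difference is in $U$, so the term equals $b$. The corresponding $2d-1$ terms of \eqref{eq:p2} equal $1$. In all other terms, $K=1$ and $f\leq h+\epsilon$. So the left side is at most
\[
(am-1)+2(d-1)(b-1)+d^2(p_2+\epsilon)=d^2+\big[am+2(d-1)(b-1)-\beta\big]+d^2\epsilon.
\]
The bracket is negative by \eqref{eq:criterion}, so this is at most $d^2$ for small $\epsilon$.\qedhere
\end{enumerate}
\end{proof}

\section{Proofs of Corollaries~\ref{cor:asymp} and \ref{cor:main}}\label{sec:corollaries}

Only one estimate on the random walk is needed.

\begin{lemma}\label{lem:beta}
If $d\geq10$, then $\beta>4d$.
\end{lemma}

\begin{proof}
Let $u(z)=2/\|z\|_2^2$ on $L\setminus\{0\}$, so that $u=1$ on $U$. We claim that $u$ is superharmonic for $(D_n)$ at every $z\notin U\cup\{0\}$. Fix such a $z$. Its coordinates sum to zero, so $r=\|z\|_2^2$ is even, and it is at least $4$.

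For $i\neq j$, put $\xi=z_i-z_j$. The points $z\pm(\e_i-\e_j)$ have squared norms $r+2\pm2\xi$, whose product satisfies
\[
\Delta:=(r+2)^2-4\xi^2\geq\frac{4r^2}9.
\]
Indeed, if $r\geq6$, then $\xi^2\leq2r$ gives $\Delta\geq(r-2)^2\geq(2r/3)^2$. If $r=4$, the nonzero coordinates of $z$ are $1,1,-1,-1$, so $\xi^2\leq4$ and $\Delta\geq20$. The average of $u$ over these two points is therefore
\[
\frac1{r+2+2\xi}+\frac1{r+2-2\xi}=\frac2{r+2}\left(1+\frac{4\xi^2}{\Delta}\right)\leq\frac2{r+2}\left(1+\frac{9\xi^2}{r^2}\right).
\]
Since $\sum_{i,j}(z_i-z_j)^2=2dr$, the average of $\xi^2$ over the pairs $i\neq j$ is $2r/(d-1)\leq 2r/9$. So the average of $u(z+\e_i-\e_j)$ over these pairs is at most
\[
\frac2{r+2}\left(1+\frac2r\right)=\frac2r=u(z).
\]
Steps with $i=j$ do not move the walk, and the claim follows.

Started from $z\neq0$, the walk cannot reach $0$ before $U$. Thus $u(D_n)$, stopped on reaching $U$, is a nonnegative supermartingale, and $h(z)\leq u(z)$. Now take $z=\e_1-\e_2$ in \eqref{eq:p2}. The squared norm of $z+\e_i-\e_j$ is $4$ when $i,j\geq3$ are distinct, is $6$ when $i=1$, $j\geq3$ or $j=2$, $i\geq3$, and is $8$ when $(i,j)=(1,2)$. Keeping only these terms, we obtain
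\begin{align*}
\beta=1+\sum_{i,j}\big(1-h(z+\e_i-\e_j)\big)&\geq1+\frac12(d-2)(d-3)+\frac23\cdot2(d-2)+\frac34\\
&=4d+\frac{(d-10)(6d-2)+5}{12}>4d.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymp}]
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, choose $p$ so that $q^{2d-1}=2/d$. Then $p\leq1/2$, so the left side of \eqref{eq:shield} is $(d-1)(1+2p)/q\leq4(d-1)<\beta$, and Theorem~\ref{thm:lower} applies. Both bounds have the form $1-\exp(-(\log d+O(1))/(2d-1))$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $p=4/(4d-1)$. The hypotheses of Theorem~\ref{thm:lower} are open conditions on $p$, so the strict inequalities will follow if both items apply at this value.

For item 2, we have $dp>1$, and the left side of \eqref{eq:bond} equals $4(d-1)<\beta$.

For item 1, note that $2d-1=2/p-1/2$ and $p/q=4/(4d-5)\leq4/35$. Since $3k-1\leq k(k+1)$,
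\[
-\log q^{2d-1}=\left(\frac2p-\frac12\right)\sum_{k\geq1}\frac{p^k}k=2+\sum_{k\geq1}\frac{3k-1}{2k(k+1)}\,p^k\leq2+\frac p{2q}\leq2+\frac2{35}.
\]
As $\exp(-2)>0.135$, this gives $q^{2d-1}>0.135\cdot\frac{33}{35}>0.127$. Hence, for $d\geq10$,
\[
dq^{2d-1}-1>0.127d-1\geq0.03(d-1).
\]
Also $(d-1)p<1$ and $1/q\leq39/35$. The left side of \eqref{eq:shield} is therefore less than
\[
\frac{39}{35}\left(\frac{100}3+2\right)=\frac{1378}{35}<40\leq4d<\beta.\qedhere
\]
\end{proof}

\end{document}
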